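# Onset of incommensurate correlations in frustrated antiferromagnetic spin chains at large spin length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the ground state of the frustrated antiferromagnetic Heisenberg chain becomes incommensurate for large spin length $S$. We prove that, on distances up to $o(S^{7/12})$, the onset lies at
$$\alpha=\tfrac14+\tfrac1{4S}+O(S^{-7/6})$$
for integer and half-integer $S$ alike. Beyond it the structure factor concentrates at $\pi\pm q$, with $\cos q=1/(4\alpha)+1/S$. The disorder and Lifshitz points measured on such distances therefore approach each other and the classical transition, with an explicit first quantum correction. We also obtain the ground-state energy near the onset through order $S^0$. The proof rests on an exact relation between the energy and the Fisher information of the coherent-state distribution.

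## I. Introduction

The Heisenberg chain with next-nearest-neighbor frustration,
$$\mathcal H=\sum_j \mathbf S_j\cdot\mathbf S_{j+1}+\alpha\sum_j \mathbf S_j\cdot\mathbf S_{j+2},\qquad \alpha>0, \tag{1}$$
passes classically from Néel to spiral order at $\alpha=\frac14$. At finite $S$, the real-space correlations become incommensurate at a disorder point $\alpha_D$, and the peak of the structure factor splits at a Lifshitz point $\alpha_L$.

Roth and Schollwöck [1] located these points for $S=\frac32$ and $S=2$. They argued that both tend to $\frac14$ as $S\to\infty$, along different tracks for integer and half-integer spin. To our knowledge, the evidence for this limit has remained numerical or perturbative.

We first review that evidence. We then state a theorem on the ground-state correlations at large $S$, derive the location of the two points from it, and give its proof.

## II. Chains with $S\le\frac{11}2$ and large-$S$ expansions

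The interpretation of disorder points as remnants of a classical transition goes back to Refs. [2,3]. Later numerical work found a rich sequence of phases at stronger frustration [4,5]. The closest results to ours are those of Reja and Nishimoto [6], who followed the commensurate–incommensurate boundary up to $S=\frac{11}2$ and saw it approach $\frac14$ (Table I).

Analytically, frustrated chains have been treated by spin-wave expansions [7,8] and by a sigma model with a fourth-order gradient term [9]. Minimizing the classical plus zero-point energy of a spiral gives, formally, the same shift $1/(4S)$ that we prove. We claim no priority for this formal value. The expansion is not controlled, however: at $\alpha=\frac14$ the spin-wave dispersion is quadratic, and the fluctuations about the ordered state diverge as $\int dk/k^2$.

We use instead the valence-bond solid and its coherent-state description as a classical chain [10]. Its relevance near the disorder point is known for $S=1$ [2,3,11].

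## III. Disorder points and Lifshitz points

A *ground state* is any translation-invariant state of the infinite chain that minimizes the energy per site $e$. This includes translation averages of dimerized ground states. Put
$$G(r)=\frac{(-1)^r\langle\mathbf S_0\cdot\mathbf S_r\rangle}{S(S+1)}=\int_{-\pi}^{\pi}\cos kr\,d\nu(k).$$
The even probability measure $\nu$ is the normalized structure factor, with $k$ measured from $\pi$. Define
$$x=2S\Big(1-\frac1{4\alpha}\Big)-2,\qquad 2(1-\cos q)=\frac{x_+}{S},\qquad 0\le q<\frac\pi2, \tag{2}$$
where $x_+=\max(x,0)$. The parameter $x$ changes sign at
$$\alpha_*=\frac{S}{4(S-1)}=\frac14+\frac1{4S}+O(S^{-2}).$$
Throughout, $S$ exceeds an absolute constant. The constants in $O(\cdot)$ and $\lesssim$ are absolute unless stated otherwise. We write $\alpha_0=\frac14-\frac1{10\sqrt S}$.

**Theorem 1.** *In every ground state and for every $r\ge1$, the following hold.*

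*(a) If $\alpha\ge\alpha_0$, then with $u=r/S^{7/12}$,*
$$|G(r)-\cos qr|\lesssim u^2+u\,qr+(qr)^2S^{-1/6}+S^{-2/3}. \tag{3}$$

*(b) If $0<\alpha<\alpha_0$, then $1-G(r)\le\big(2+O(S^{-1/2})\big)\,r^2/S$.*

The proof occupies Secs. IV–VII. We first draw the consequences.

**Corollary 1.** *Let $S\to\infty$ with $\alpha\ge\alpha_0$.*

*(i) If $S^{7/6}(\alpha-\alpha_*)\to+\infty$, then for each $\eta\in(0,1)$ the two intervals $\big||k|-q\big|<\eta q$ each carry $\nu$-weight tending to $\frac12$.*

*(ii) If $S^{7/6}(\alpha-\alpha_*)$ is bounded above, then $G(r)\to1$ for $r=o(S^{7/12})$.*

*(iii) There is a constant $c_0$ such that, for $\alpha\ge\alpha_*+c_0S^{-7/6}$, the function $G$ takes negative values and $\nu$ is not single-peaked at $k=0$.*

*Proof.* (i) Here $qS^{7/12}\to\infty$, so $G(r)-\cos qr\to0$ uniformly for $r\le T/q$, with $T$ fixed. Consider the mean of $\cos qr\cos kr$ over these $r$. It is at most $\frac12+O(1/T)$ for all $k$, and it equals $\frac12+O(1/T)$ at $k=q$. Outside the two intervals it is $O(1/\eta T)$. Integrate against $\nu$ and let $T\to\infty$.

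(ii) Here $q\lesssim S^{-7/12}$, and the claim follows from (3).

(iii) Let $r$ be the integer nearest $\pi/q$. For large $c_0$, (3) gives $G(r)<-\frac12$. A single-peaked $\nu$ is a mixture of uniform distributions on centered intervals, which would force $G(r)\ge\min_z(\sin z/z)>-\frac14$. ∎

For two-sided statements we apply the usual criteria to a segment of $N$ sites of the infinite chain. Its structure factor is
$$\mathcal S_N(k)=\frac1N\sum_{i,j=1}^Ne^{ik(i-j)}\langle\mathbf S_i\cdot\mathbf S_j\rangle .$$
Let $\alpha_D(N)$ be the infimum of the $\alpha\ge\alpha_0$ at which some ground state has $G(r)\le0$ for some $r\le N$. Define $\alpha_L(N)$ in the same way by the condition $\mathcal S_N''(\pi)\ge0$.

**Corollary 2.** *If $N\to\infty$ and $N=o(S^{7/12})$, then*
$$\alpha_D(N)=\frac14+\frac1{4S}+\frac{\pi^2/32+o(1)}{N^2},\qquad
\alpha_L(N)=\frac14+\frac1{4S}+\frac{z_0^2/8+o(1)}{N^2}. \tag{4}$$
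*Here $z_0\approx2.61$ is the zero in $(0,\pi)$ of $I(z)=\int_0^1(1-\tau)\tau^2\cos z\tau\,d\tau$. For $N\le\sqrt S/2$ the infima may be taken over all $\alpha>0$.*

*Proof.* As long as $qN\le\pi$, (3) gives $G(r)=\cos qr+o(1)$ uniformly for $r\le N$. Thus $G$ first fails to be positive at $qN=\pi/2+o(1)$. Also
$$-\mathcal S_N''(\pi)=2S(S+1)\sum_{r=1}^{N-1}\Big(1-\frac rN\Big)r^2G(r)=2S(S+1)N^3\,[I(qN)+o(1)].$$
The function $I$ decreases strictly on $[0,\pi]$, from $I(0)>0$ to $I(\pi)=(\pi^2-12)/\pi^4<0$. So the curvature first vanishes at $qN=z_0+o(1)$. For $x\ge0$ and small $q$, (2) gives $\alpha=\frac14+\frac1{4S}+\frac{q^2}8+O(S^{-2}+q^4)$, and (4) follows. The last claim follows from Theorem 1(b). ∎

In particular, for $\sqrt S\ll N\ll S^{7/12}$ both points equal $\frac14+\frac{1+o(1)}{4S}$.

## IV. Coherent-state form of the energy

Spin coherent states satisfy [12]
$$1=(2S+1)\int\frac{d\Omega}{4\pi}|\Omega\rangle\langle\Omega|,\qquad
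\mathbf S=(S+1)(2S+1)\int\frac{d\Omega}{4\pi}\,\Omega\,|\Omega\rangle\langle\Omega| .$$
Every state therefore defines a probability law for unit vectors $\Omega_j$. Its density on a finite set of sites is proportional to the Husimi function $\langle\Omega|\rho|\Omega\rangle$. We write $E$ for its expectation and $\|\cdot\|_p$ for its $L^p$ norms.

Put $n_j=(-1)^j\Omega_j$ and $c(r)=E\,n_0\cdot n_r$. Then $G(r)=(1+1/S)\,c(r)$ for $r\ge1$. In a translation-invariant state, expectations of $O(3)$-invariant functions of the $n_j$ are shift invariant.

We need Carlen's identity on the sphere [13], whose proof is short. In a stereographic coordinate $z$, the Husimi function of a vector of one spin is $Q=|f(z)|^2(1+|z|^2)^{-2S}$, with $f$ a polynomial. Away from its zeros, $\Delta\log Q=-2S$. Hence $|\nabla Q|^2/Q=\Delta Q+2SQ$, and
$$\int|\nabla Q|^2/Q=2S\int Q.$$
A general Husimi function, regarded as a function of one $n_j$, is a sum of such terms. By Cauchy–Schwarz the identity then holds with $\le$.

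It follows that $(E\operatorname{div}_jY)^2\le2S\,E|Y|^2$ for every Lipschitz field $Y$ that is tangent at $n_j$ and depends on finitely many sites. The Riesz theorem gives a tangent field $\sigma_j$ with
$$E\operatorname{div}_jY=-E\,\sigma_j\cdot Y,\qquad E|\sigma_j|^2\le2S. \tag{5}$$

Let $P_j$ be the projection orthogonal to $n_j$, and define
$$g_j=\sqrt S\,(n_{j+1}-n_j),\qquad W_j=\tfrac12\big(|g_{j-1}|^2+|g_j|^2\big),\qquad h_j=n_{j-1}+n_{j+1},$$
$$A_j=\sigma_j-\tfrac S2P_jh_j,\qquad R=E|A_j|^2+2S-E|\sigma_j|^2\ \ge\ E|A_j|^2 .$$
We write $W=W_0$. Note that $E|A_j|^2$ is the Fisher information relative to the classical Heisenberg chain at inverse temperature $S/2$.

**Lemma 1.** *With $t=x+6$,*
$$e=(S+1)^2\Big[\alpha-1+\frac{4\alpha}S+\frac{\alpha}{2S^2}\big(\mathcal E_x-t^2\big)\Big],\qquad \mathcal E_x=4R+E(W-t)^2. \tag{6}$$
*Moreover, for every Lipschitz $\mathbb R^3$-valued function $Y$ of finitely many sites,*
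$$E\,(g_j-g_{j-1})\cdot Y+\frac2{\sqrt S}E\operatorname{tr}\Big(P_j\frac{\partial Y}{\partial n_j}\Big)=-\frac1{\sqrt S}E\big[2A_j+(W_j-4)n_j\big]\cdot Y. \tag{7}$$

*Proof.* Put $D_j=h_j-2n_j=(g_j-g_{j-1})/\sqrt S$. Then
$$n_j\cdot h_j=2-W_j/S,\qquad P_jh_j=D_j+W_jn_j/S,\qquad |P_jh_j|^2=|D_j|^2-W_j^2/S^2.$$
Since $\operatorname{div}_j(P_jY)=\operatorname{tr}(P_j\,\partial Y/\partial n_j)-2n_j\cdot Y$, Eq. (7) is (5) applied to $P_jY$.

Taking $Y=P_jh_j$ in (5) gives $E\,\sigma_j\cdot P_jh_j=4-2EW/S$. Expanding $E|A_j|^2$ then shows that $R$ is independent of $j$ and that
$$S^2E|D_0|^2=4R+EW^2-8EW+8S. \tag{8}$$
Finally,
$$c(1)=1-\frac{EW}{2S},\qquad c(2)=1-\frac{2EW}S+\frac12E|D_0|^2. \tag{9}$$
Substituting (8) and (9) in $e=(S+1)^2[-c(1)+\alpha c(2)]$ gives (6). ∎

Ground states thus minimize $\mathcal E_x$. The following picture motivates the next two sections but is not used in them. When $R$ is small, the $g_j$ behave like independent planar Gaussians with variance 2 per component and a slowly varying mean $v$. Then $W$ has mean $4+|v|^2$ and variance $8+4|v|^2$, so that
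$$\mathcal E_x\approx12+4x+(|v|^2-x)^2.$$
A twist $v\neq0$ is favorable precisely when $x>0$.

## V. Twisted valence-bond states

For $x\ge0$ we write $\mu=1+x$.

**Lemma 2.** *For each $x\in[0,2S)$ there is a state, with shift-invariant $O(3)$-invariant expectations, for which*
$$\mathcal E_x\le12+4x+O(\mu^2S^{-1/2}). \tag{10}$$
*The state for $x=0$ also has $EW\le4+O(S^{-1/2})$.*

Lemma 1 applies to such a state. Averaging it over translations preserves the energy, so it is an admissible trial state.

*Proof.* **The state.** Write $2S=2m+p$, with $m$ an integer and $p\in\{1,2\}$. On an even ring take the Schwinger-boson state
$$\prod_j\big(b^\dagger_{j\uparrow}b^\dagger_{j+1\downarrow}-b^\dagger_{j\downarrow}b^\dagger_{j+1\uparrow}\big)^m\prod_{j\text{ even}}(b^\dagger_{j\uparrow})^p\prod_{j\text{ odd}}(b^\dagger_{j\downarrow})^p\,|0\rangle,$$
with quantization axis $\hat e$. Its Husimi function is proportional to $\prod_jK(n_j,n_{j+1})V(n_j)$, where
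$$K(n,n')=\frac{m+1}{4\pi}\Big(\frac{1+n\cdot n'}2\Big)^m,\qquad V(n)=\Big(\frac{1+n\cdot\hat e}2\Big)^p.$$
Here $K$ is a Markov kernel. Let $\lambda$ be the top eigenvalue of $V^{1/2}KV^{1/2}$ and $\chi$ its normalized positive eigenfunction. In the infinite-ring limit the $n_j$ form a stationary Markov chain with marginal $\chi^2$.

Let $U$ be the rotation by $q$ about an axis $\hat z\perp\hat e$. The trial state is obtained by rotating spin $j$ by $U^j$. In this proof $n_j$ denotes the vectors before the rotation.

**Comparison with a free walk.** On spherical harmonics of degree $l$, the kernel $K$ has eigenvalue $\prod_{i=1}^l\frac{m+1-i}{m+1+i}$. This lies between $1-\frac{l(l+1)}{m+2}$ and $1$. Testing with a bump of radius $S^{-1/4}$ around $\hat e$ therefore gives $\lambda\ge1-O(S^{-1/2})$. Also $\lambda\le\int\chi^2V$ and $1-V\ge|n-\hat e|^2/4$, so
$$\int\chi^2|n-\hat e|^2\lesssim S^{-1/2}.$$

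The joint density of $(n_{-1},n_0,n_1)$ is at most
$$\lambda^{-2}\,V(n_0)\,\tfrac12\big[\chi(n_{-1})^2+\chi(n_1)^2\big]K(n_{-1},n_0)K(n_0,n_1).$$
Nonnegative functions can thus be estimated, at the cost of a factor $\lambda^{-2}$, along a two-step walk with kernel $K$ started from $\chi^2$ at either end. Condition on the starting point $n_s$ and put $\zeta=|n_s-\hat e|^2+1/S$. The mean of $\zeta$ is $O(S^{-1/2})$.

In a step $n\to n'$, the variable $\beta=(1-n\cdot n')/2$ has density $(m+1)(1-\beta)^m$, and the azimuth is uniform. Hence $n\cdot n'$ has mean $m/(m+2)$ and variance $4S^{-2}+O(S^{-3})$. The mean of $1-(n\cdot n')^2$ is $4/S+O(S^{-2})$.

**The term $E(W-t)^2$.** After the rotation, $W$ is the average of two variables $\xi=2S(1-n'\cdot U^{\pm1}n)$, one for each step. We have $n\cdot U^{\pm1}n=1-x(1-n_z^2)/(2S)$. Given $n$, the moments above show that $\xi$ has
$$\text{mean }\ 4+x+O\big(\mu(n_z^2+S^{-1})\big),\qquad\text{variance }\ 16+8x+O\big(\mu^2(n_z^2+S^{-1})\big).$$
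So $W-t$ equals $-2$, plus a sum of two martingale differences with total variance $8+4x+O(\mu^2\zeta)$, plus a drift of $L^2$ norm $O(\mu\zeta)$. Its mean square is $12+4x+O(\mu^2\zeta)$. For $x=0$ the mean of $W$ along the walk is $4+O(1/S)$.

**The term $R$.** The conditional density of one spin given all others is a single Husimi function of a vector. Hence $E|\sigma_0|^2=2S$ and $R=E|A_0|^2$, where
$$A_0=\sum_\pm\Big[\frac m{1+n_0\cdot n_{\pm1}}-\frac S2\Big]P_0n_{\pm1}+\frac{p\,P_0\hat e}{1+n_0\cdot\hat e}-\frac S2\sum_\pm P_0(U^{\pm1}-1)n_{\pm1}.$$
Each summand of the first term has square $(2S\beta-p)^2\beta/[4(1-\beta)]$, whose mean is $O(1/S)$. The square of the second term, multiplied by $V(n_0)$, is at most $|n_0-\hat e|^2$.

For the third term put $\delta_\pm=n_{\pm1}-n_0$, and use
$$P_0(U+U^{-1}-2)n_0=\frac xS\,n_{0z}P_0\hat z,\qquad (U^{\pm1}-1)\delta_\pm=\pm\sin q\;\hat z\times\delta_\pm+O\Big(\frac xS|\delta_\pm|\Big),$$
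$$|P_0(\hat z\times\delta_\pm)|\le\tfrac12|\delta_\pm|^2+|n_{0z}||\delta_\pm|,\qquad \sin q\le\sqrt{x/S}.$$
That term is therefore bounded by a constant times
$$x|n_{0z}|+\sum_\pm\Big[\sqrt{xS}\,\big(|\delta_\pm|^2+|n_{0z}||\delta_\pm|\big)+x|\delta_\pm|\Big],$$
whose mean square is $O(\mu^2\zeta)$. Thus $R\lesssim\mu^2S^{-1/2}$, and (10) follows. ∎

## VI. Local fluctuations

We now bound $\mathcal E_x$ from below by separating the mean twist in a block from the fluctuations around it. The idea is that of the one-block estimate in hydrodynamic limits [14]. Put
$$\ell=\lceil S^{1/6}\rceil,\qquad s=\frac{g_{-1}+g_0}2,\qquad d=\frac{g_0-g_{-1}}2,\qquad v=\frac1{2\ell}\sum_{j=-\ell}^{\ell-1}g_j=\frac{\sqrt S\,(n_\ell-n_{-\ell})}{2\ell}.$$
Then $W=|s|^2+|d|^2$. Define further
$$X=|v|^2-\frac2\ell,\qquad Z=W-X-4,\qquad\Gamma=W+|v|^2,\qquad M=1+EW^2,$$
$$B=2|d|^2+2\Big(1-\frac1\ell\Big)s\cdot(s+v).$$
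Shift invariance and Jensen's inequality give $E|g_j|^4\lesssim M$, $E\Gamma^2\lesssim M$ and $E\Gamma\le2EW$.

**Lemma 3.** *Consider a translation-invariant state. Let $\varphi$ be a bounded Lipschitz function of $W$ and of finitely many $n_i$ with $|i|\ge\ell$. Suppose $\varphi'=\partial\varphi/\partial W$ satisfies $|\varphi'|\le1$. Then*
$$E\,Z\varphi=E\,B\varphi'+O(\Theta_\varphi),\qquad \Theta_\varphi=\ell\sqrt{R/S}\,\|\Gamma^{1/2}\varphi\|_2+\frac{\ell^2M}S\big(1+\|\varphi\|_\infty\big), \tag{11}$$
$$EB=8+4\Big(1-\frac1\ell\Big)EX-\frac4{\ell^2}+O(\Theta_1). \tag{12}$$

*Proof.* We apply (7) at sites $|j|<\ell$ with $Y=w\varphi$, where $w\in\{d,\,s+v,\,v\}$.

Since $g_i\perp n_i+n_{i+1}$, for $i,j$ in the block we have
$$|n_j\cdot g_i|\le S^{-1/2}|g_i|\sum_{k=-\ell}^{\ell-1}|g_k|.$$
Hence each of $n_j\cdot s$, $n_j\cdot d$, $n_j\cdot v$ has $L^2$ norm $O(\ell\sqrt{M/S})$. This has two consequences. The right sides of (7), summed in absolute value over $|j|<\ell$, are $O(\Theta_\varphi)$. And dropping a projection $P_j$ between two of the vectors $s,d,v$ changes an expectation by $O(\ell^2M/S)$.

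First take $j=0$ and $Y=d\varphi$. We have $g_0-g_{-1}=2d$, $\partial d/\partial n_0=-\sqrt S$ and $\partial W/\partial n_0=-2\sqrt S\,d$. Thus
$$E|d|^2\varphi=E\big[2\varphi+2|d|^2\varphi'\big]+O(\Theta_\varphi). \tag{13}$$

Next sum (7) over $0<|j|<\ell$ with weights $f_j=\operatorname{sgn}(j)(1-|j|/\ell)$. Summation by parts gives $\sum_jf_j(g_j-g_{j-1})=2(v-s)$. Only $j=\pm1$ contribute derivatives, with
$$\partial s/\partial n_{\pm1}=\pm\tfrac12\sqrt S,\qquad \partial W/\partial n_{\pm1}=\sqrt S\,(d\pm s).$$
For $Y=(s+v)\varphi$ this yields
$$E\big(|s|^2-|v|^2\big)\varphi=\Big(1-\frac1\ell\Big)E\big[2\varphi+2s\cdot(s+v)\varphi'\big]+O(\Theta_\varphi). \tag{14}$$
Adding (13) and (14) gives (11).

The same weights with $Y=v$ give $E(s-v)\cdot v=O(\Theta_1)$. To obtain (12), combine this with (13) and (14) at $\varphi=1$ and with the identity
$$s\cdot(s+v)=\big(|s|^2-|v|^2\big)+(s-v)\cdot v+2|v|^2 .\qquad ∎$$

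Let $\Lambda=S^{1/3}$ and $\omega(\tau)=\min(\tau^2,\Lambda|\tau|/2)$. For any random variable $\tau$,
$$E|\tau|\le\sqrt{E\omega(\tau)}+2E\omega(\tau)/\Lambda. \tag{15}$$

**Lemma 4.** *Let $0\le x\le\Lambda/4$. Every translation-invariant state with $EW^2\lesssim\mu^2$ satisfies*
$$\mathcal E_x\ge12+4x+3R+\tfrac12E\,\omega(X-x)-O(\varepsilon),\qquad\varepsilon=\mu^2S^{-1/3}+xS^{-1/6}. \tag{16}$$

*Proof.* Put $a=W-t$ and $b=X-x-2$, so that $Z=a-b$. Choose $\varphi=\min(a+b,\Lambda)$. Let $F(b)=b^2$ for $b\le\Lambda/2$, and $F(b)=\Lambda b-\Lambda^2/4$ otherwise. We claim that, pointwise,
$$a^2-Z\varphi\ge F(b). \tag{17}$$
If $a+b\le\Lambda$, the left side is $b^2\ge F(b)$. Otherwise it is $a^2-\Lambda a+\Lambda b$, which is always at least $\Lambda b-\Lambda^2/4$. This settles the case $b>\Lambda/2$. If $b\le\Lambda/2$, it increases with $a$ on $a\ge\Lambda-b$ and equals $b^2$ at the endpoint. This proves (17).

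We have $|\varphi|\le\Lambda$ and $|\varphi|\lesssim\Gamma+\mu$, so $\|\Gamma^{1/2}\varphi\|_2\lesssim\mu\sqrt\Lambda$. Hence
$$\Theta_\varphi+\Theta_1\lesssim\mu S^{-1/6}\sqrt R+\mu^2S^{-1/3}.$$
Also $\varphi'=1$ unless $\Gamma\ge\Lambda$, and $|B|\lesssim\Gamma$. Therefore $E|B|(1-\varphi')\lesssim E\Gamma^2/\Lambda\lesssim\mu^2S^{-1/3}$. Lemma 3 and (17) now give
$$E(W-t)^2\ge E\big[F(b)+8+4X\big]-\frac4\ell EX-R-O(\mu^2S^{-1/3}).$$
To conclude, use the pointwise bounds
$$F(b)+8+4X=12+4x+\big[F(b)+4b+4\big]\ge12+4x+\omega(X-x),$$
$$\frac{4X}\ell\le\frac{4x}\ell+\frac12\omega(X-x)+\frac8{\ell^2}.\qquad ∎$$

## VII. Spiral and commensurate regimes

We now prove Theorem 1. All expectations refer to a ground state. Since $|G(r)-c(r)|\le1/S$, it suffices to estimate $c(r)$.

**The spiral regime, $x\ge0$.** Equation (7) with $Y=n_0$ and $j\ge1$ reads
$$c(j+1)-2\cos q\;c(j)+c(j-1)=\rho_j/S,\qquad \rho_j=-2E\,A_j\cdot n_0-E\,(W_j-4-x)\,n_j\cdot n_0. \tag{18}$$
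We claim that
$$|\rho_j|+|EW-4-x|\lesssim\mu S^{-1/6}+\sqrt x\,S^{-1/12}. \tag{19}$$

For $x>\Lambda/4$, (10) bounds the left side by $O(1+\sqrt{\mathcal E_x})=O(\sqrt x+xS^{-1/4})=O(xS^{-1/6})$.

For $x\le\Lambda/4$, (10) gives $EW^2\lesssim\mu^2$. Comparing (10) with (16) and using (15), we find
$$R\lesssim\varepsilon,\qquad E|X-x|\lesssim\sqrt\varepsilon.$$
Since $W-4-x=Z+(X-x)$, it remains to bound $EZ$ and, after a shift, $E\,Z\,n_0\cdot n_{-j}$.

Replace $n_0\cdot n_{-j}$ by $\varphi=n_\ell\cdot n_{-j}$ if $j\ge\ell$, and by $\varphi=1$ otherwise. The error is at most
$$\|Z\|_2\,\ell\sqrt{EW/S}\lesssim\mu^{3/2}S^{-1/3}\lesssim\mu S^{-1/6}.$$
In both cases $\varphi'=0$, so Lemma 3 gives $|E\,Z\varphi|\lesssim\sqrt R+\mu S^{-1/3}$. This proves (19).

The initial values for (18) are $c(0)=1$ and $c(1)=\cos q-(EW-x)/(2S)$. Hence
$$c(r)=\cos qr-\frac{EW-x}{2S}\,\frac{\sin qr}{\sin q}+\frac1S\sum_{j=1}^{r-1}\rho_j\frac{\sin q(r-j)}{\sin q},$$
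where the ratios are read as limits if $q=0$. Using $|\sin qr/\sin q|\le r$ and (19),
$$|c(r)-\cos qr|\lesssim\frac rS+\frac{r^2}S\big(\mu S^{-1/6}+\sqrt x\,S^{-1/12}\big).$$
Since $x\le Sq^2$ and $r/S\le u^2+S^{-5/6}$, this is (3).

**The commensurate regime, $x\le0$.** We have $\mathcal E_x=\mathcal E_0+2|x|(EW-6)+x^2$. Comparison with the untwisted state of Lemma 2 gives
$$\mathcal E_0+2|x|(EW-4)\le12+O\big((1+|x|)S^{-1/2}\big). \tag{20}$$
In particular $EW\lesssim1$ and $M\lesssim1+|x|$.

If $\alpha<\alpha_0$, then $|x|\gtrsim\sqrt S$, and (20) gives $EW\le4+O(S^{-1/2})$. The triangle inequality gives $1-c(r)\le r^2EW/(2S)$, which proves part (b).

If $\alpha\ge\alpha_0$, then $|x|\le\sqrt S$. Lemma 3 with $\varphi=1$ gives
$$EW-4=E|v|^2+O\big(\ell\sqrt{R/S}+S^{-1/6}\big). \tag{21}$$
Insert this in (20). The term of order $|x|\ell\sqrt{R/S}$ is at most $R+O(x^2\ell^2/S)$, and $x^2\ell^2/S\lesssim|x|S^{-1/6}$. We obtain
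$$\mathcal E_0-R+2|x|\,E|v|^2\le12+O\big(S^{-1/2}+|x|S^{-1/6}\big). \tag{22}$$
We claim that
$$E|v|^2\lesssim S^{-1/6}. \tag{23}$$

For $|x|\ge S^{1/6}$ this follows from (22), because $\mathcal E_0\ge4R$. For smaller $|x|$, (22) gives $\mathcal E_0\lesssim1$, so Lemma 4 at $x=0$ applies to the state. Together with (22) it yields
$$E\,\omega(X)+|x|\,E|v|^2\lesssim S^{-1/3}+|x|S^{-1/6}.$$
Then (23) follows from the second term if $|x|\ge S^{-1/6}$, and from the first term and (15) otherwise.

Finally, cut $[0,r]$ into blocks of length $2\ell$ and a remainder. This gives
$$\|n_r-n_0\|_2\le\frac{r\,\|v\|_2+2\ell\sqrt{EW}}{\sqrt S}.$$
By (23), $1-c(r)\lesssim u^2+S^{-2/3}$. This is (3) with $q=0$, and Theorem 1 is proved. ∎

The same estimates determine the energy near the onset.

**Theorem 2.** *Let $\alpha=\frac14+\frac yS$ with $y$ in a bounded set, on which the constants may depend. In every ground state,*
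$$e=-\tfrac34S^2+\big(y-\tfrac12\big)S+\tfrac14-2y-8\big(y-\tfrac14\big)_+^2+O(S^{-1/6}),$$
$$\langle\mathbf S_0\cdot\mathbf S_2\rangle=S^2-2S-16S\big(y-\tfrac14\big)_++O(S^{11/12}).$$

*Proof.* Here $x=8y-2+O(1/S)$. We have
$$\mathcal E_x-t^2=-24-8x-x_+^2+O(S^{-1/6}),\qquad EW=4+x_++O(S^{-1/12}).$$
For $x\ge0$ these follow from (10), (16) and (19). For $x\le0$ they follow from (21)–(23) and from (16) at $x=0$. Insert the first in (6), and the second in (8) and (9). ∎

## VIII. Conclusion

For large $S$, incommensurate correlations set in at $\alpha=\frac14+\frac1{4S}$, and the pitch grows from there as $q\simeq\sqrt{8(\alpha-\alpha_*)}$. This establishes, on distances up to $o(S^{7/12})$, the convergence proposed by Roth and Schollwöck, and it fixes the rate. On these distances, integer and half-integer spins follow the same track to order $1/S$.

Our constants are not explicit, so the theorems do not apply directly to the spins in Table I. The formula is nevertheless close to the published values for $S\ge\frac52$.

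The upper bound in Corollary 1(iii) holds for the full correlation function and structure factor of the infinite chain. The lower bounds concern distances $o(S^{7/12})$ only. They do not exclude a modulation of much longer wavelength, so they do not locate a disorder point defined strictly by $r\to\infty$. We do not claim that the exponent $7/6$ is optimal.

We also do not decide whether the end spins disappear at a first-order transition, as suggested in Ref. [1]. Theorem 2 does limit the strength of any such transition at $\alpha=\frac14+O(1/S)$. The jump of $\partial e/\partial\alpha$ is $O(S^{11/12})$, which is small compared with the variation, of order $S$, of this derivative across the region.

**Table I.** Published numerical estimates compared with the asymptotic onset. The values from Ref. [6] mark the appearance of oscillations in the size dependence of observables.

| $S$ | Published values | Source | $\frac14+\frac1{4S}$ |
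|---|---|---|---|
| $1$ | $\alpha_D=0.284(1)$, $\alpha_L=0.3725(25)$ | [2] | 0.500 |
| $3/2$ | $\alpha_D=0.386(1)$, $\alpha_L=0.388(1)$ | [1] | 0.417 |
| $2$ | $\alpha_D=0.289(1)$, $\alpha_L=0.325(5)$ | [1] | 0.375 |
| $5/2$ | $0.345(5)$ | [6] | 0.350 |
| $7/2$ | $0.320(5)$ | [6] | 0.321 |
| $9/2$ | $0.3025(25)$ | [6] | 0.306 |
| $11/2$ | $0.2950(25)$ | [6] | 0.295 |
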